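\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\C}{\mathsf{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Decode--Forward is Optimal for Gaussian Line Networks\\ of Any Length under High Attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper establishes the exact capacity of a class of Gaussian networks with any number of relays, independent noises, and links in both directions. If the forward gains are stochastically degraded and decay fast enough, multihop decode--forward is optimal under a total power constraint. The required decay does not depend on the number of relays. The class includes the line network with exponential path loss, at every power, and its capacity lies strictly below the cutset bound. For frequency-division networks we obtain the capacity and the minimum energy per bit on an open set of gains. The converse shows that the noises can be made physically degraded at a cost that is linear in the amount of noise the relays forward.
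\end{abstract}

\section{Introduction}
A chain of relays is the basic model of multihop wireless communication. In~\cite{CE}, Cover and El Gamal introduced decode--forward and proved it optimal for the physically degraded relay channel. In~\cite{XK04,XK05}, Xie and Kumar extended the scheme to many relays and studied the order optimality of multihop operation under high attenuation. In~\cite{RKV}, Reznik, Kulkarni, and Verd\'u found the capacity and the optimal power allocation of the physically degraded Gaussian network, in which the noise at each receiver contains the noise at the preceding one. In~\cite{KGG}, Kramer, Gastpar, and Gupta showed that decode--forward is optimal under phase fading when the relays are close to the source. Each of these capacity results matches the cutset bound.

Less is known when the gains are constant and the noises are independent. The capacity is known within a gap that grows with the number of nodes~\cite{ADT,NNC}, and the cutset bound is loose~\cite{WO,LO}. In~\cite{EGN}, El Gamal, Gohari, and Nair gave a bound for one relay that improves on the cutset bound for all nonzero gains. Other improvements use dependence balance~\cite{GK} or treat two parallel relays~\cite{GLL}. The minimum energy per bit has been bounded for one relay~\cite{EMZ} and optimized over decode--forward schemes for many relays~\cite{DLMY}. We know of no exact capacity result for a chain of several relays with constant nonzero gains and independent noises.

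We consider a full-duplex network with nodes $0,1,\ldots,K$, where $K\ge2$. Node $0$ is the source, and node $K$ is the destination, which does not transmit ($X_K=0$). Node $j<K$ sends a real symbol $X_j$, and node $k\in[0:K]$ receives
\begin{equation}\label{model}
Y_k=\sum_{j<K}g_{kj}X_j+Z_k .
\end{equation}
Here $Y_k$ and the gains $g_{kj}$ are vectors of a fixed finite dimension, $g_{kk}=0$, and the noises $Z_k\sim\N(0,I)$ are independent across nodes and time. In the \emph{shared-band} network, $Y_k$ is a scalar. In the \emph{frequency-division} network, $g_{kj}=a_{kj}e_j$, where $a_{kj}\ge0$ and $e_j$ is a standard basis vector.

The message $M$ is uniform over $[1:e^{nR}]$; all logarithms are natural. At time $i$, the source sends a function $X_{0i}$ of $(M,Y_0^{i-1})$, and relay $j$ sends a function $X_{ji}$ of $Y_j^{i-1}$. The destination estimates $M$ from $Y_K^n$. The total power constraint is $\sum_{i,j}\E X_{ji}^2\le nP$. Achievable rates and the capacity $C$ are defined as in~\cite{EK}. We write $\C(x)=\frac12\log(1+x)$.

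In this paper we determine $C$ under high attenuation. For example, consider the shared-band network with exponential path loss, $g_{kj}=\eps^{|k-j|-1}$ for $k\ne j$. We show that if $\eps\le1/300$, then for every $K$ and every $P$,
\begin{equation}\label{example}
C=\C(P/\Lambda),\qquad \Lambda=1+\sum_{k=2}^K\frac{(1-\eps^2)^2}{1-\eps^{2k}} .
\end{equation}
Two features make the converse difficult. At the optimal power allocation, all $K$ decoding constraints are active, so every cut needs a tight bound. Also, the network has cycles: each relay hears the next relay as strongly as it hears the preceding node.

In a broadcast channel one may correlate the noises freely~\cite{Sato}. This is not allowed in a relay network, because a relay can forward its noise. Our main step is to show that the price of correlating the noises is at most a small multiple of the forwarded noise. The forwarded noise is itself a loss at the next cut, so the price disappears from a weighted sum of the cuts.

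Several ingredients have precedents. A loss term for the randomness of the relay's transmission appears in~\cite{WO,LO,EGN}. Our coupling is an entropic form of Gaussian reverse hypercontractivity~\cite{Borell,LCCV}, a tool first applied to relaying in~\cite{LO}. The principle that an ordering of receivers is needed only at the maximizers of a weighted sum appears for broadcast channels in~\cite{Nair,KNE}.

Section~\ref{sec:df} recalls the decode--forward bound and defines our class of networks. Section~\ref{sec:upper} gives the new upper bound. Sections~\ref{sec:shared} and~\ref{sec:fd} show that it is tight for shared-band and frequency-division networks. Section~\ref{sec:individual} treats per-node power constraints, and Section~\ref{sec:remarks} discusses what remains open.

\section{Decode--forward lower bound}\label{sec:df}
In decode--forward, the nodes recover the message in order, and each node cooperates with those that have already recovered it. Write $X_{<k}=(X_0,\ldots,X_{k-1})$ and $X_{\ge k}=(X_k,\ldots,X_{K-1})$. The scheme achieves~\cite{XK04,XK05,KGG}
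\begin{equation}\label{df}
C\ge\min_{k\in[1:K]}I(X_{<k};Y_k|X_{\ge k})
\end{equation}
for every jointly Gaussian input that meets the power constraint. This bound, optimized over the input, is tight for the following class.

\begin{definition}[Physically degraded network~\cite{CE,RKV}]\textnormal{A network is \emph{physically degraded} if $X_{<k}\to(Y_k,X_{\ge k})\to(Y_{k+1},\ldots,Y_K)$ is a Markov chain for every $k\in[1:K-1]$.}
\end{definition}

With independent noises, this fails as soon as a forward link skips a node. We use instead a condition on the gains alone.

\begin{definition}[$\eps$-degraded network]\textnormal{The network~\eqref{model} is \emph{$\eps$-degraded} if for every $k\in[2:K]$ there is a matrix $D_k$ with operator norm $\|D_k\|\le\eps$ such that $g_{kj}=D_kg_{k-1,j}$ for all $j\le k-2$.}
\end{definition}

The definition does not restrict the backward gains $g_{kj}$, $j>k$. We assume that the hop gains $g_{j+1,j}$ are nonzero. Scaling all inputs only rescales $P$, so we may take $\min_j|g_{j+1,j}|=1$. Let
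\[
\beta=\max_j|g_{j+1,j}|^2,\qquad
\kappa=\max\Big\{\max_k\sum_j|g_{kj}|,\ \max_j\sum_k|g_{kj}|\Big\}.
\]
Then $1\le\beta\le\kappa^2$. The network in~\eqref{example} is $\eps$-degraded, with $\beta=1$ and $\kappa\le2/(1-\eps)$ for every $K$.

\section{Upper bound}\label{sec:upper}
Fix a code. To measure the forwarded noise, we split the noise at each receiver into one part for each incoming link and a private part. For $g_{kj}\ne0$, let
\[
W_{kj}=g_{kj}X_j+N_{kj},\qquad N_{kj}\sim\N(0,\theta_{kj}I),\qquad\theta_{kj}=|g_{kj}|/(2\kappa).
\]
Then the network can be realized as
\[
Y_k=\sum_jW_{kj}+\sigma_kV_k,\qquad V_k\sim\N(0,I),\qquad\sigma_k^2=1-\sum_j\theta_{kj}\in[1/2,1].
\]
Together, the variables $W_{kj}$ observe $X_j$ at signal-to-noise ratio (SNR) $\sum_k|g_{kj}|^2/\theta_{kj}\le2\kappa^2$. We add one more observation $W_{*j}=X_j+N_{*j}$, which no node receives. Its noise variance is chosen to make the total SNR equal to
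\[
s=3\kappa^2,
\]
and is therefore at most $1/\kappa^2$. All these noises are Gaussian and independent across indices and time.

Let $W_i$ collect all the $W$ variables at time $i$. We call $W=W^n$ the \emph{transcript}. The \emph{noise forwarded} by node $j$ is
\[
\Pi_j=I(V_j^n;W|M).
\]
Note that $\Pi_K=0$. Finally, let $\xi_{ji}=X_{ji}-\E[X_{ji}|M,W^i]$.

\begin{lemma}\label{lem:transcript}\textnormal{Every code has the following properties.
\begin{enumerate}
\item For each $t\in[0:n]$, the sequences $V_0^n,\ldots,V_K^n$ are independent given $(M,W^t)$.
\item If $0<r\le s$ and $N\sim\N(0,1)$ is independent of everything else, then
\[
\sum_{i=1}^nI(X_{ji};\sqrt r\,X_{ji}+N\,|\,M,W^{i-1})\ge\frac rs\,\Pi_j .
\]
\item $\sum_i\E\xi_{ji}^2\le2\Pi_j/s$, and $\Pi_j$ is finite.
\end{enumerate}}
\end{lemma}

Appendix~\ref{app:transcript} contains the proof. Part 1 is the rectangle property of communication protocols; see, e.g.,~\cite{BJKS}.

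For $k\in[1:K]$, let $S_k=\sum_{j<k}g_{kj}X_j$ be the forward signal at node $k$. Fix vectors $c_k$ with $|c_k|\le\kappa$ and $c_K=0$, and let
\[
\tilde S_k=S_k-c_kX_k,\qquad\Gamma_k=\frac1n\sum_{i=1}^n\E\big[\tilde S_{ki}\tilde S_{ki}^T\big].
\]

\begin{lemma}[Cut inequality]\label{lem:cut}\textnormal{If the network is $\eps$-degraded with $\eps\le1/68$, then for every code and every $k\in[1:K]$,
\begin{equation}\label{cut}
I(M;Y_K^n)\le\frac n2\log\det(I+\Gamma_k)-\frac{\Pi_{k-1}}{6\kappa^2}+\sum_{l=k+1}^K\eps^{\,l-k}(4\Pi_k+7\Pi_l).
\end{equation}}
\end{lemma}

This lemma is proved in Appendix~\ref{app:cut}. Unlike the cutset bound, the first term gives no credit for the forward links to the nodes beyond $k$. The second term is the loss from the noise that node $k-1$ sends across the cut. The third term is the price of correlating the noises. Since it is linear in the $\Pi_l$, it can be cancelled exactly.

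\begin{theorem}\label{thm:upper}\textnormal{Consider an $\eps$-degraded network, and let $\lambda_1,\ldots,\lambda_K>0$ satisfy
\begin{equation}\label{weights}
\eps\kappa^2\,\frac{\max_k\lambda_k}{\min_k\lambda_k}\le\frac1{68}.
\end{equation}
Then every code satisfies
\[
\Big(\sum_k\lambda_k\Big)I(M;Y_K^n)\le\frac n2\sum_k\lambda_k\log\det(I+\Gamma_k).
\]}
\end{theorem}

\begin{proof}
Condition~\eqref{weights} implies $\eps\le1/68$. Multiply~\eqref{cut} by $\lambda_k$ and sum over $k$. The coefficient of $\Pi_0$ is negative, and $\Pi_K=0$. For $j\in[1:K-1]$, the coefficient of $\Pi_j$ is
\[
-\frac{\lambda_{j+1}}{6\kappa^2}+4\lambda_j\sum_{l>j}\eps^{\,l-j}+7\sum_{k<j}\lambda_k\eps^{\,j-k}
\le-\frac{\min_k\lambda_k}{6\kappa^2}+\frac{11\eps}{1-\eps}\max_k\lambda_k .
\]
This is nonpositive by~\eqref{weights}, because $66/68\le1-\eps$.
\end{proof}

By Fano's inequality, $nR\le I(M;Y_K^n)+o(n)$ along any sequence of codes with vanishing error probability. It remains to choose the $\lambda_k$ and $c_k$.

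\section{Shared-band network}\label{sec:shared}
Here each $D_k$ is a scalar $d_k$. Let $d_1=0$ and $b_k=\sum_{j<k}g_{kj}^2$.

\begin{theorem}\label{thm:shared}\textnormal{Consider an $\eps$-degraded shared-band network with $\eps\kappa^2\beta\le1/70$. For every $K\ge2$ and every $P>0$, decode--forward is optimal and
\[
C=\C(P/\Lambda),\qquad\Lambda=\sum_{k=1}^K\frac{1-d_k^2}{b_k}.
\]}
\end{theorem}

This is also the decode--forward rate of the physically degraded network with the same gains, the setting of~\cite{RKV}. Equation~\eqref{example} is a special case, since $4\eps/(1-\eps)^2<1/70$ for $\eps\le1/300$.

The spacing of the nodes need not be uniform. Suppose that the gain at distance $x$ is $e^{-\gamma x}$ and that the hop lengths lie in $[x_{\min},x_{\max}]$. After normalization, $\eps=e^{-\gamma x_{\min}}$, $\beta\le e^{2\gamma(x_{\max}-x_{\min})}$, and $\kappa\le2\sqrt\beta/(1-\eps)$. If $x_{\max}<\frac54x_{\min}$, the theorem therefore applies for all $\gamma$ above a threshold that is independent of $K$.

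\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Degradedness gives
\begin{equation}\label{recursion}
S_{k+1}=d_{k+1}S_k+g_{k+1,k}X_k,\qquad b_{k+1}=d_{k+1}^2b_k+g_{k+1,k}^2 .
\end{equation}
Set $\lambda_K=1/b_K$ and $c_K=0$. For $k<K$, set
\[
\lambda_k=\frac1{b_k}-\frac{d_{k+1}^2}{b_{k+1}}=\frac{g_{k+1,k}^2}{b_kb_{k+1}},\qquad c_k=\frac{d_{k+1}b_k}{g_{k+1,k}} .
\]
Then $\sum_k\lambda_k=\Lambda$.

We first prove achievability. Let $\zeta_1,\ldots,\zeta_K$ be independent $\N(0,1)$ variables, let $q_m>0$, and let
\begin{equation}\label{layers}
X_j=\sum_{m>j}\frac{\sqrt{q_m}\,g_{mj}}{b_m}\,\zeta_m .
\end{equation}
Knowing $X_{\ge k}$ is equivalent to knowing $\zeta_{k+1},\ldots,\zeta_K$. For $m\le k$, the coefficient of $\zeta_m$ in $S_k$ is $d_k\cdots d_{m+1}\sqrt{q_m}$. Hence the $k$-th term in~\eqref{df} is $\C(\eta_k)$, where $\eta_1=q_1$ and $\eta_k=d_k^2\eta_{k-1}+q_k$. The total power is $\sum_mq_m/b_m=\sum_k\lambda_k\eta_k$. Choosing $q_k=(1-d_k^2)P/\Lambda$ gives $\eta_k=P/\Lambda$ for all $k$, with total power $P$.

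For the converse, we check the hypotheses of Theorem~\ref{thm:upper}. By~\eqref{recursion}, $1\le b_k\le\beta/(1-\eps^2)$. Since $\eps\le\eps\beta\le1/70$,
\[
1\ge\lambda_k\ge\frac{1-\eps^2}{\beta}-\eps^2\ge\frac{0.999}{\beta},
\]
so~\eqref{weights} holds. Also $|c_k|\le\eps\kappa^2\le1\le\kappa$. Expanding the squares and using~\eqref{recursion} gives, for $k<K$,
\[
\frac{S_k^2}{b_k}+X_k^2=\frac{S_{k+1}^2}{b_{k+1}}+\lambda_k(S_k-c_kX_k)^2 .
\]
Since $S_1^2/b_1=X_0^2$, summing over $k$ yields $\sum_k\lambda_k\tilde S_k^2=\sum_jX_j^2$. Thus $\sum_k\lambda_k\Gamma_k\le P$. By Theorem~\ref{thm:upper} and Jensen's inequality,
\[
\frac1nI(M;Y_K^n)\le\sum_k\frac{\lambda_k}{\Lambda}\,\C(\Gamma_k)\le\C(P/\Lambda).\qedhere
\]
\end{proof}

\begin{remark}\textnormal{If $d_2,\ldots,d_K$ are nonzero, the cutset bound is strictly larger than $C$. Consider a cut whose first node on the destination's side is $k$. Under~\eqref{layers}, its value is at least $I(X_{<k};Y_k,Y_K|X_{\ge k})$, which is strictly greater than $\C(\eta_k)$ when $k<K$. Lowering $\eta_1,\ldots,\eta_{K-1}$ slightly and spending the saved power on $\eta_K$ therefore puts every cut above $\C(P/\Lambda)$.}
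\end{remark}

\section{Frequency-division network}\label{sec:fd}
This network is $\eps$-degraded exactly when $a_{kj}\le\eps a_{k-1,j}$ for all $j\le k-2$. No algebraic relation among the gains is required, so the next result covers an open set of gain matrices.

\begin{theorem}\label{thm:fd}\textnormal{Consider an $\eps$-degraded frequency-division network, and let $\eta>0$ satisfy $\eps\kappa^2\beta(1+\eta)\le1/70$. The equations
\begin{equation}\label{fdpower}
\sum_{j<k}\C(a_{kj}^2P_j)=\C(\eta),\qquad k\in[1:K],
\end{equation}
have a unique positive solution, and the capacity at total power $P=\sum_jP_j$ is $\C(\eta)$. If $\eps\kappa^2\beta<1/70$, the minimum energy per bit is
\[
(2\log2)\sum_jp_j,\qquad\text{where }\sum_{j<k}a_{kj}^2p_j=1\text{ for }k\in[1:K].
\]}
\end{theorem}

For example, take gains proportional to $e^{-\gamma|k-j|}|k-j|^{-\delta}$, the attenuation model of~\cite{XK04}. The hypothesis holds for all $\eta\le1$, all $\delta\ge0$, and all $K$ when $e^{-\gamma}\le1/600$. When $\gamma=0$, we may take $\eps=(1-1/K)^\delta$, and the hypothesis holds for all $\eta\le1$ once $\delta\ge7K$.

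\begin{proof}[Proof of Theorem~\ref{thm:fd}]
We solve~\eqref{fdpower} in increasing order of $k$. If $0<a_{j+1,j}^2P_j\le\eta$ for all $j\le k-2$, then
\[
\sum_{j\le k-2}\C(a_{kj}^2P_j)\le\frac{\eta\,\eps^2}{2(1-\eps^2)}<\frac{\eta}{2(1+\eta)}\le\C(\eta).
\]
Hence the $k$-th equation determines $P_{k-1}$, and $0<a_{k,k-1}^2P_{k-1}\le\eta$. Independent inputs $X_j\sim\N(0,P_j)$ in~\eqref{df} achieve $\C(\eta)$.

For the converse, take $c_k=0$, and define $\lambda_K,\ldots,\lambda_1$ in this order by
\begin{equation}\label{fdweights}
\sum_{k>j}\frac{\lambda_ka_{kj}^2}{1+a_{kj}^2P_j}=1,\qquad j=K-1,\ldots,0 .
\end{equation}
If $0<\lambda_k\le1+\eta$ for all $k>j+1$, those terms contribute at most $(1+\eta)\beta\eps^2/(1-\eps^2)<0.001$ to the sum. It follows that $0.999/\beta\le\lambda_{j+1}\le1+\eta$. By induction, \eqref{weights} holds.

Let $\bar P_j$ be the average power of node $j$ in a given code. Then
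\begin{align*}
\frac1n\Big(\sum_k\lambda_k\Big)I(M;Y_K^n)
&\overset{(a)}{\le}\sum_k\lambda_k\sum_{j<k}\C(a_{kj}^2\bar P_j)\\
&\overset{(b)}{\le}\Big(\sum_k\lambda_k\Big)\C(\eta)+\frac12\sum_j(\bar P_j-P_j).
\end{align*}
Step $(a)$ uses Theorem~\ref{thm:upper} and Hadamard's inequality. Step $(b)$ uses the tangent of $\C$ at each $a_{kj}^2P_j$, together with~\eqref{fdpower} and~\eqref{fdweights}. The last sum is nonpositive by the power constraint.

Finally, the capacity is concave in $P$ by time sharing, so the minimum energy per bit is $\lim_{P\to0}(P\log2)/C$. As $\eta\to0$, we have $P_j/\eta\to p_j$ and $\C(\eta)/\eta\to1/2$.
\end{proof}

\section{Per-node power constraints}\label{sec:individual}
We now replace the total power constraint by $\sum_i\E X_{ji}^2\le nP_j$ for each $j$.

\begin{theorem}\textnormal{Consider an $\eps$-degraded shared-band network with $\eps\kappa^2\beta<1/70$ and nonzero forward gains. Decode--forward is optimal on a nonempty open set of power vectors $(P_0,\ldots,P_{K-1})$.}
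\end{theorem}

\begin{proof}
Let $\mu$ be close to $(1,\ldots,1)$. A constraint on $\sum_j\mu_j\E X_j^2$ is a total power constraint for the gains $g_{kj}/\sqrt{\mu_j}$. These gains have the same $d_k$, and after normalization they satisfy the hypothesis of Theorem~\ref{thm:shared}. The corresponding constant is
\[
\Lambda(\mu)=\sum_k\frac{1-d_k^2}{b_k(\mu)},\qquad b_k(\mu)=\sum_{j<k}\frac{g_{kj}^2}{\mu_j}.
\]
By~\eqref{layers}, the optimal scheme of rate $\C(\eta)$ gives node $j$ the power $P_j=\eta\,\partial\Lambda/\partial\mu_j$. Any code that meets these per-node constraints has weighted power at most $\sum_j\mu_jP_j=\eta\Lambda(\mu)$. So the capacity at this power vector is $\C(\eta)$.

It remains to show that the map $(\eta,\mu)\mapsto\eta\nabla\Lambda(\mu)$ has rank $K$. Each $1/b_k$ is concave and homogeneous of degree one. The second derivative of $1/b_K$ in a direction $v$ is
\[
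\frac2{b_K^3}\bigg[\Big(\sum_j\frac{g_{Kj}^2v_j}{\mu_j^2}\Big)^2-b_K\sum_j\frac{g_{Kj}^2v_j^2}{\mu_j^3}\bigg].
\]
By the Cauchy--Schwarz inequality, it vanishes only if $v$ is a multiple of $\mu$. Hence the range of the Hessian of $\Lambda$ is $\mu^\perp$. Since $\mu^T\nabla\Lambda=\Lambda>0$, the rank is $K$.
\end{proof}

\section{Final remarks}\label{sec:remarks}
Under the conditions above, neither forwarding noisy observations nor using the backward links improves on decode--forward, however long the network is.

Our constants are conservative. The condition for~\eqref{example} amounts to about $50$ dB of attenuation per hop, and we have not determined the true threshold. A bound on $\eps$ alone cannot suffice. Take $K=2$, $g_{10}=1$, $g_{20}=\eps$, and let $g_{21}\to\infty$. The decode--forward rate stays below $\C(P)$, while the compress--forward rate~\cite{CE} tends to $\C((1+\eps^2)P)$.

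For shared-band networks with two or more relays, degradedness is an algebraic restriction. Exponential path loss satisfies it, but power-law path loss does not. In the latter case, later nodes see combinations of the earlier inputs that node $k$ does not see, and no noise correlation removes them. That case remains open.

\begin{thebibliography}{99}
\bibitem{CE} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{XK04} L.-L. Xie and P. R. Kumar, ``A network information theory for wireless communication: Scaling laws and optimal operation,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{XK05} L.-L. Xie and P. R. Kumar, ``An achievable rate for the multiple-level relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{RKV} A. Reznik, S. R. Kulkarni, and S. Verd\'u, ``Degraded Gaussian multirelay channel: Capacity and optimal power allocation,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
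\bibitem{KGG} G. Kramer, M. Gastpar, and P. Gupta, ``Cooperative strategies and capacity theorems for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.
\bibitem{LO} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303.
\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.
\bibitem{GK} A. Gohari and G. Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
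\bibitem{GLL} D. G\"und\"uz, Y. Liu, and Y. Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034.
\bibitem{EMZ} A. El Gamal, M. Mohseni, and S. Zahedi, ``Bounds on capacity and minimum energy-per-bit for AWGN relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{DLMY} S. C. Draper, L. Liu, A. F. Molisch, and J. S. Yedidia, ``Cooperative routing for wireless networks using mutual-information accumulation,'' arXiv:0908.3886.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Sato} H. Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{Borell} C. Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol. 180, 1982.
\bibitem{LCCV} J. Liu, T. A. Courtade, P. Cuff, and S. Verd\'u, ``A forward-reverse Brascamp--Lieb inequality: Entropic duality and Gaussian optimality,'' \emph{Entropy}, vol. 20, 2018.
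\bibitem{Nair} C. Nair, ``Capacity regions of two new classes of two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{KNE} H. Kim, B. Nachman, and A. El Gamal, ``Superposition coding is almost always optimal for the Poisson broadcast channel,'' arXiv:1508.04228.
\bibitem{BJKS} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, ``An information statistics approach to data stream and communication complexity,'' \emph{J. Comput. Syst. Sci.}, vol. 68, 2004.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{BKM} V. I. Bogachev, A. V. Kolesnikov, and K. V. Medvedev, ``Triangular transformations of measures,'' \emph{Sb. Math.}, vol. 196, 2005.
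\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:transcript}}\label{app:transcript}
Write $W_{\cdot j,i}$ for the observations of $X_{ji}$ in $W_i$. The input $X_{ji}$ is a function of $(M,W^{i-1},V_j^{i-1})$. Given $M=m$, the density of $(V_0^n,\ldots,V_K^n,W^t)$ is therefore
\[
\prod_{j=0}^Kp(v_j^n)\ \prod_{j=0}^{K-1}\prod_{i=1}^tp\big(w_{\cdot j,i}\,\big|\,x_{ji}(m,w^{i-1},v_j^{i-1})\big).
\]
For fixed $(m,w^t)$, this is a product of functions of the individual $v_j^n$, which proves part 1.

The same formula shows that, given $(M,W^{i-1})$, the pairs $(V_j^n,W_{\cdot j,i})$ are independent across $j$. Also, $W_{\cdot j,i}$ depends on $V_j^n$ only through $X_{ji}$, and it is equivalent to observing $\sqrt s\,X_{ji}+N$. Since $V_j^n$ is independent of $M$, the chain rule gives
\[
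\Pi_j=\sum_iI(V_j^n;W_i|M,W^{i-1})=\sum_iI(X_{ji};\sqrt s\,X_{ji}+N\,|\,M,W^{i-1}).
\]
This is finite by the power constraint.

For an input of finite variance, the function $f(r)=I(X;\sqrt rX+N)$ satisfies $f(0)=0$ and $f'(r)=\mathrm{mmse}(r)/2$, and $\mathrm{mmse}(r)$ is nonincreasing~\cite{GSV}. Hence $f(r)\ge(r/s)f(s)$ for $r\le s$, and $\mathrm{mmse}(s)\le2f(s)/s$. Applying these two bounds conditionally on $(M,W^{i-1})$ proves parts 2 and 3.

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
We use two known facts.
\begin{itemize}
\item \emph{Talagrand's inequality}~\cite{Tal,BKM}. Let $\nu$ be a law with a positive density, and let $\tau$ be the increasing triangular map that sends $\N(0,I)$ to $\nu$. Then $\E|\tau(B)-B|^2\le2D(\nu\|\N(0,I))$ for $B\sim\N(0,I)$. The map is built from conditional distribution functions, so it depends measurably on any parameters of $\nu$.
\item \emph{Gebelein's inequality}~\cite[Ch.~10]{Janson}. If $B$ and $B'$ are jointly Gaussian, each is $\N(0,I)$, and $\|\Cov(B,B')\|\le\rho$, then any two square-integrable functions of $B$ and $B'$ have correlation at most $\rho$ in absolute value.
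\end{itemize}

Fix $k$, and let $F_k=\sum_{l>k}g_{kl}X_l$ be the backward signal at node $k$. We regard all inputs, outputs, and noises as functions of $(M,W,V_0^n,\ldots,V_K^n)$. Let $\PP$ be the true law of this tuple. We construct a law $\PP'$ under which the cut is physically degraded. We then construct a law $\QQ$ that is close to $\PP'$ and under which the code still works.

\emph{Step 1: The degraded law.} For $l>k$, let $D_{lk}=D_l\cdots D_{k+1}$, so that $g_{lj}=D_{lk}g_{kj}$ for all $j<k$. Let
\[
R_l=\frac{D_{lk}}{\sigma_k\sigma_l},\qquad\rho_l=2\eps^{\,l-k},\qquad\text{so that}\quad\|R_l\|\le\rho_l\le\frac1{34}.
\]
Define a Gaussian vector $B=(B_k,\ldots,B_K)$ of length-$n$ sequences by
\[
B_{li}=R_lB_{ki}+(I-R_lR_l^T)^{1/2}B'_{li},
\]
where all $B_{ki}$ and $B'_{li}$ are independent $\N(0,I)$. Each $B_l$ is standard Gaussian. Let $\Sigma$ be the covariance of $B$.

Let $\PP'$ be the law obtained by running the code with $V=(V_k^n,\ldots,V_K^n)$ distributed as $B$. Then
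\[
\frac{d\PP'}{d\PP}=L(V),\qquad\log L(v)=\text{const}-\tfrac12v^T\Omega v,\qquad\Omega=\Sigma^{-1}-I .
\]
Under $\PP'$, $\Cov(Z_l,Z_k)=D_{lk}$. Hence each $Y_l-D_{lk}Y_k$, $l>k$, is a linear function of $X_{\ge k}$ plus Gaussian noise, and these noises are jointly independent of $Z_k$.

\emph{Step 2: The coupling.} Let $\nu_l$ be the $\PP$-conditional law of $V_l^n$ given $(M,W)$, and let $\tau_l$ be its triangular map. Define $\QQ$ as follows. Draw $(M,W,V_0^n,\ldots,V_{k-1}^n)$ from $\PP$, draw $B$ independently, and set $V_l^n=\tau_l(B_l)$ for $l\ge k$. By part 1 of Lemma~\ref{lem:transcript},
\begin{equation}\label{marginals}
(M,W,V_0^n,\ldots,V_{k-1}^n,V_l^n)\text{ has the same law under $\QQ$ and $\PP$, for each }l\ge k.
\end{equation}
Let $\delta_l=V_l^n-B_l$ and $\delta=V-B$. Talagrand's inequality gives
\begin{equation}\label{displacement}
\E|\delta_l|^2\le2\E D(\nu_l\|\N(0,I))=2\Pi_l .
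\end{equation}

Given $(M,W)$, the maps $\tau_l$ send $\N(0,\Sigma)$ to the $\QQ$-law of $V$. They send $\N(0,I)$ to $\prod_l\nu_l$, which is the $\PP$-law of $V$. By data processing, $D(\QQ\|\PP)\le\E\log L(B)$. Therefore
\begin{align*}
D(\QQ\|\PP')&\le\E\log L(B)-\E\log L(B+\delta)\\
&=\E[\delta^T\Omega B]+\tfrac12\E[\delta^T\Omega\delta].
\end{align*}
The first term is zero. Indeed, $\delta_l$ is a function of $(M,W,B_l)$. The $l$-th block of $\E[\Omega B|M,W,B_l]$ is $(\Omega\Sigma)_{ll}B_l$, and $\Omega\Sigma=I-\Sigma$ has zero diagonal blocks. For the second term, with $R_l$ acting at each time,
\begin{align*}
\delta^T\Omega\delta&=\sum_{l>k}\Big(\big|(I-R_lR_l^T)^{-1/2}(\delta_l-R_l\delta_k)\big|^2-|\delta_l|^2\Big)\\
&\le\sum_{l>k}\Big(\frac{(|\delta_l|+\rho_l|\delta_k|)^2}{1-\rho_l^2}-|\delta_l|^2\Big)
\le\sum_{l>k}\frac{\rho_l}{1-\rho_l}\big(|\delta_k|^2+|\delta_l|^2\big).
\end{align*}
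Combining this with~\eqref{displacement} gives
\begin{equation}\label{cost}
D(\QQ\|\PP')\le1.04\sum_{l>k}\rho_l(\Pi_k+\Pi_l).
\end{equation}

\emph{Step 3: Change of measure.} Define the following length-$n$ processes:
\begin{align*}
U&=\big((V_j)_{j<k},\ (W_{jl})_{j<k,\,l<k}\big),&
W^\downarrow&=(W_{jl})_{j<k\le l},\\
A&=\big((Y_l)_{l\ge k},\ W^\downarrow,\ (W_{*l})_{l\ge k}\big),&
A'&=(W^\downarrow,\tilde Y),
\end{align*}
where $\tilde Y=Y_k-\sum_{l>k}g_{kl}W_{*l}$. At time $i$, the inputs $X_{<k}$ are functions of $M$ and the past of $(U,W^\downarrow)$, and the inputs $X_{\ge k}$ are functions of the past of $A$. The noises that enter $U_i$ are independent of those that enter $A_i$. By Step 1, the $\PP'$-density of $(M,U,A)$ is therefore
\[
p'(m,u,a)=p(m)\,\alpha(u\|m,w^\downarrow)\prod_{i=1}^n\phi(z_{ki})\,\omega_i(a).
\]
Here $\phi$ is the $\N(0,I)$ density, and $z_{ki}$ is the value of $Y_{ki}-S_{ki}-F_{ki}$. The factor $\alpha$ is the product of the densities of $U_i$ given the past, which are the same under $\PP$ and $\PP'$. The factor $\omega_i$ is the density of the remaining components of $A_i$ given $Y_{ki}$ and the past. It does not depend on $(m,u)$, because the cut is physically degraded.

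Let $T=Y_k-c_kX_k-F_k=\tilde S_k+Z_k$, and let $\psi$ be the $\N(0,I+\Gamma_k)$ density. Since $T_i-Y_{ki}$ is a function of $A^{i-1}$, the product $\prod_i\psi(t_i)\omega_i(a)$ is a probability density in $a$. Hence
\[
\tilde p(m,u,a)=p(m|y_K^n)\,p(u|m,a')\prod_{i=1}^n\psi(t_i)\,\omega_i(a)
\]
is a probability density, where the first two factors are conditional distributions under $\PP$. Nonnegativity of relative entropy and data processing give $\E_\QQ\log(\tilde p/p')\le D(\QQ\|\PP')$. That is,
\[
\E_\QQ\log\frac{p(M|Y_K^n)}{p(M)}+\E_\QQ\log\frac{p(U|M,A')}{\alpha(U\|M,W^\downarrow)}\le\E_\QQ\Phi+D(\QQ\|\PP'),
\qquad\Phi=\sum_i\log\frac{\phi(Z_{ki})}{\psi(T_i)}.
\]
The first logarithm is a function of $(M,W,V_K^n)$, and the second is a function of $(M,W,V_0^n,\ldots,V_k^n)$. By~\eqref{marginals}, both expectations may be taken under $\PP$. Thus
\begin{equation}\label{main}
I(M;Y_K^n)\le\E_\QQ\Phi-G+D(\QQ\|\PP'),\qquad G=\E_\PP\log\frac{p(U|M,A')}{\alpha(U\|M,W^\downarrow)} .
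\end{equation}

\emph{Step 4: Lower bound on $G$.} This step is entirely under $\PP$. We have $\tilde Y_i=S_{ki}+\tilde Z_i$, where $\tilde Z=Z_k-\sum_{l>k}g_{kl}N_{*l}$. The noise $\tilde Z_i$ is independent of $U_i$ and of the past. Its covariance is at most $(1+\kappa^{-2}\sum_l|g_{kl}|^2)I\preceq2I$. Consider
\begin{align*}
G&\overset{(a)}{=}\sum_iI(U^i;A'_i\,|\,M,A'^{\,i-1})\\
&\overset{(b)}{\ge}\sum_i\big[h(\tilde Y_i|M,A'^{\,i-1})-h(\tilde Z_i)\big]\\
&\overset{(c)}{\ge}\sum_i\big[h\big(\tilde Y_i\,\big|\,M,W^{i-1},(V_j^{i-1})_{j\ne k-1}\big)-h(\tilde Z_i)\big]\\
&\overset{(d)}{=}\sum_iI(X_{k-1,i};\,g_{k,k-1}X_{k-1,i}+\tilde Z_i\,|\,M,W^{i-1}).
\end{align*}
Step $(a)$ follows from $p(u,a'|m)=\alpha(u\|m,w^\downarrow)\prod_ip(a'_i|m,u^i,a'^{\,i-1})$. Step $(b)$ keeps only the component $\tilde Y_i$ of $A'_i$, and uses that $S_{ki}$ is a function of $(M,U^{i-1},A'^{\,i-1})$. Step $(c)$ holds because $A'^{\,i-1}$ is a function of $(W^{i-1},V_k^{i-1})$. In step $(d)$, the conditioning fixes every input except $X_{k-1,i}$. By part 1 of Lemma~\ref{lem:transcript}, the law of that input is its law given $(M,W^{i-1})$.

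The channel in the last line has SNR at least $1/2$. Part 2 of Lemma~\ref{lem:transcript} now gives
\begin{equation}\label{gain}
G\ge\frac{\Pi_{k-1}}{2s}=\frac{\Pi_{k-1}}{6\kappa^2}.
\end{equation}

\emph{Step 5: Upper bound on $\E_\QQ\Phi$.} With $J=(I+\Gamma_k)^{-1}$,
\[
\Phi=\frac n2\log\det(I+\Gamma_k)+\frac12\sum_i\big(T_i^TJT_i-|Z_{ki}|^2\big).
\]
Under $\PP$, the noise $Z_{ki}$ is independent of $\tilde S_{ki}$, so the sum has mean zero.

Given $(M,W,V_0^n,\ldots,V_{k-1}^n)$, up to additive constants,
\[
T_i=\sigma_kV_{ki}-c_kX_{ki}-\sum_{l>k}g_{kl}X_{li},\qquad Z_{ki}=\sigma_kV_{ki}-\sum_{l>k}g_{kl}X_{li},
\]
and $X_{li}$ is a function of $V_l^n$. By~\eqref{marginals}, only the conditional covariances between different nodes can differ under $\QQ$ and $\PP$. Under $\PP$ they are zero. Write $\langle f,f'\rangle=\E_\QQ\Cov_\QQ(f,f'|M,W)$. Then
\begin{multline}\label{cross}
\E_\QQ\Phi-\E_\PP\Phi=\sum_i\sum_{l>k}\Big[\sigma_k\big\langle g_{kl}^T(I-J)V_{ki},X_{li}\big\rangle+c_k^TJg_{kl}\,\langle X_{ki},X_{li}\rangle\Big]\\
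-\frac12\sum_i\sum_{\substack{l,l'>k\\ l\ne l'}}g_{kl}^T(I-J)g_{kl'}\,\langle X_{li},X_{l'i}\rangle .
\end{multline}
Inside $\langle\cdot,\cdot\rangle$ we may replace $X_{li}$ by $\xi_{li}$, since they differ by a function of $(M,W)$. Let $\|\xi_l\|^2=\sum_i\E\xi_{li}^2$ and $\|\delta_l\|^2=\E|\delta_l|^2$.

Given $(M,W)$, the variables $\xi_{li}$ and $\delta_l$ are functions of $B_l$. The Gebelein and Cauchy--Schwarz inequalities give, for distinct $l,l'>k$,
\begin{equation}\label{xx}
\sum_i|\langle X_{ki},X_{li}\rangle|\le\rho_l\|\xi_k\|\|\xi_l\|,\qquad
\sum_i|\langle X_{li},X_{l'i}\rangle|\le\rho_l\rho_{l'}\|\xi_l\|\|\xi_{l'}\| .
\end{equation}
For the first term of~\eqref{cross}, let $v$ be a unit vector and write $V_{ki}=B_{ki}+\delta_{ki}$. As above, $\sum_i|\langle v^T\delta_{ki},X_{li}\rangle|\le\rho_l\|\delta_k\|\|\xi_l\|$. Since $B$ is independent of $(M,W)$ and $\E[B_{ki}|B_l]=R_l^TB_{li}$,
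\[
\langle v^TB_{ki},X_{li}\rangle=v^TR_l^T\E[B_{li}\xi_{li}]=v^TR_l^T\big(\E[V_{li}\xi_{li}]-\E[\delta_{li}\xi_{li}]\big).
\]
By~\eqref{marginals}, $\E[V_{li}\xi_{li}]$ may be computed under $\PP$. There it is zero, because $\xi_{li}$ is a function of $(M,W^i,V_l^{i-1})$, which is independent of $V_{li}$. Hence
\begin{equation}\label{vx}
\sum_i|\langle v^TV_{ki},X_{li}\rangle|\le\rho_l(\|\delta_k\|+\|\delta_l\|)\|\xi_l\| .
\end{equation}

Now $0\preceq J\preceq I$, $\sigma_k\le1$, and $|g_{kl}|,|c_k|\le\kappa$. Also $\|\delta_l\|^2\le2\Pi_l$ by~\eqref{displacement}, and $\kappa^2\|\xi_l\|^2\le2\Pi_l/3$ by part 3 of Lemma~\ref{lem:transcript}. Substituting~\eqref{xx} and~\eqref{vx} into~\eqref{cross} gives
\begin{align}
\E_\QQ\Phi-\frac n2\log\det(I+\Gamma_k)
&\le\sum_{l>k}\rho_l\Big[\frac2{\sqrt3}\big(\sqrt{\Pi_k\Pi_l}+\Pi_l\big)+\frac23\sqrt{\Pi_k\Pi_l}\Big]+\frac13\Big(\sum_{l>k}\rho_l\sqrt{\Pi_l}\Big)^2\nonumber\\
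&\le\sum_{l>k}\rho_l\,(0.92\,\Pi_k+2.1\,\Pi_l).\label{quadratic}
\end{align}
The last step uses $2\sqrt{\Pi_k\Pi_l}\le\Pi_k+\Pi_l$, the Cauchy--Schwarz inequality, and $\sum_l\rho_l\le2/67$.

Substituting~\eqref{cost}, \eqref{gain}, and~\eqref{quadratic} into~\eqref{main}, and recalling that $\rho_l=2\eps^{\,l-k}$, proves~\eqref{cut}.

\end{document}
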